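\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Standard partitions of hyperbolic space]{Local minimality of standard partitions\\ of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three families of standard partitions of $\Hy^n$ with several infinite chambers minimize perimeter among all compactly supported, volume preserving perturbations. The result holds in every dimension. It completes the case of three chambers, and it covers the infinite volume limit of the conjectured optimal $k$-bubble for every $k\leq n+1$.
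\end{abstract}

\maketitle

\section{Introduction and main result}

The local isoperimetric problem in hyperbolic space $\Hy^n$, $n\geq2$, asks for the partitions $\Omega=(\Omega_0,\ldots,\Omega_k)$ that satisfy
\begin{equation}\label{eq:min}
P(\Omega';U)\geq P(\Omega;U),
\qquad\text{where}\quad
P(\Omega;U):=\sum_{i<j}A(\Sigma_{ij}\cap U),
\end{equation}
for every bounded open set $U$ and every volume preserving perturbation $\Omega'$ of $\Omega$ in $U$. Here the chambers $\Omega_i$ have locally finite perimeter, $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j$ are their interfaces, and $A$ and $V$ denote hyperbolic area and volume. A \emph{perturbation in $U$} is any partition $\Omega'$ that agrees with $\Omega$ outside a compact subset of $U$. It is \emph{volume preserving} if $V(\Omega_i'\cap U)=V(\Omega_i\cap U)$ for all $i$. Partitions with property \eqref{eq:min} are called \emph{locally minimizing}. Despite this name, the perturbations need not be small and their topology is arbitrary.

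For $k\leq n+1$ the conjectured minimizers are the \emph{standard partitions}, which are obtained by M\"obius transformations from the Voronoi partition of $\Sph^n$ generated by a centered regular simplex with $k+1$ vertices; see \cite[Sec.~3, 5 and 6]{Mi} and \cite[Sec.~1]{MiXu}. When only one chamber is infinite this is the multi-bubble conjecture. In $\R^n$ and $\Sph^n$ it has recently been proved \cite{Wa1,Wa3,Xu,LWWXZ}, following work of Milman and Neeman \cite{MiNe}. In $\Hy^n$ it is known for two bubbles \cite{CoFr,Wa1} and, if $n=2$, for three \cite{Wa2}.

The problem with several infinite chambers was introduced by Alama, Bronsard and Vriend \cite{AlBrVr}, who treated the lens in $\R^2$. The lens in $\R^n$ is studied in \cite{BrNo}, and Novaga, Paolini and Tortorelli \cite{NoPaTo} obtain locally minimizing partitions of $\R^n$ as limits of optimal clusters. This route is not available in $\Hy^n$, where the optimal clusters are mostly unknown and where large balls converge to horoballs and not to half-spaces. The best result we know of in $\Hy^n$ is that of Milman and Xu \cite{MiXu}, by which standard partitions have non-negative second variation if $n\geq3$.

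In this paper we prove the full inequality \eqref{eq:min} for three families of standard partitions of $\Hy^n$. To describe them we use the model $\Hy^n=\{x\in\R^n:x_n>0\}$ with the metric $x_n^{-2}|dx|^2$. The points of $\{x_n=0\}\cup\{\infty\}$ are called \emph{ideal}, and subsets of $\Hy^n$ are called bounded if they are so in the hyperbolic metric. A standard partition is given by
\begin{equation}\label{eq:std}
\Omega_i=\{x\in\Hy^n:\ f_i(x)<f_j(x)\ \text{for all}\ j\neq i\},
\qquad f_i(x)=\alpha_i|x|^2+a_i\cdot x+\beta_i,
\end{equation}
where no chamber is empty and
\begin{equation}\label{eq:unit}
|a_i-a_j|^2-4(\alpha_i-\alpha_j)(\beta_i-\beta_j)=1\qquad\text{for}\ i\neq j;
\end{equation}
see Subsection \ref{sec:mob}. We put $f_i(\infty):=\alpha_i$ and say that $\Omega_i$ is \emph{attached} to a point $\xi\in\R^n\cup\{\infty\}$ if $f_i(\xi)=\min_jf_j(\xi)$. Thus $\xi$ belongs to the closure of the $i$-th chamber when the partition is continued across the ideal boundary.

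\begin{theorem}[Local minimality]\label{main}
Let $n\geq2$ and $1\leq k\leq n+1$. A standard partition $\Omega=(\Omega_0,\ldots,\Omega_k)$ of $\Hy^n$ is locally minimizing in each of the following cases.
\begin{itemize}
\item[(a)] There are two points in $(\R^n\cup\{\infty\})\setminus\Hy^n$ such that every chamber is attached to at least one of them.
\item[(b)] The sets $\{f_j<f_0\}$, $1\leq j\leq k$, are horoballs.
\item[(c)] The chamber $\Omega_0$ is bounded and the others are attached to a common ideal point.
\end{itemize}
In cases {\rm(a)} and {\rm(b)} there are constants $p_0,\ldots,p_k$ such that
\begin{equation}\label{eq:strong}
P(\Omega';U)-P(\Omega;U)\geq\sum_ip_i\big(V(\Omega_i'\cap U)-V(\Omega_i\cap U)\big)
\end{equation}
for all perturbations $\Omega'$ in $U$, volume preserving or not. In case {\rm(c)} equality holds in \eqref{eq:min} only if $\Omega'$ is, up to null sets, an isometric copy of $\Omega$.
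\end{theorem}

Case (a) contains an open set of standard partitions for each $k$. For $k=n+1$, for instance, the continued partition has $n+2$ vertices, and it is enough that two of them lie outside $\Hy^n$. The partition in case (b) is the limit of standard $k$-bubbles as the radii of all outer spheres tend to infinity. Case (c) contains the lens, that is, a bubble of any volume on a hyperplane, an equidistant hypersurface or a horosphere. It also contains a bubble on an unbounded junction of up to $n$ infinite chambers.

\begin{corollary}\label{three}
Every standard partition of $\Hy^n$ into three chambers is locally minimizing.
\end{corollary}

\begin{proof}
Let $K_i$ be the set of ideal points to which $\Omega_i$ is attached. These closed sets cover a connected sphere, and $\Omega_i$ is bounded if $K_i$ is empty. If at least two of them are non-empty, then two of them intersect. According to whether the third one is empty or not, (c) or (a) applies. If only one is non-empty, $\Omega$ is a standard double bubble. This has least perimeter for its two volumes by \cite{CoFr} if $n=2$ and by \cite[Thm.~1.3]{Wa1} if $n\geq3$.
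\end{proof}

\begin{remark}
Theorem \ref{main} does not cover all standard partitions with four or more chambers. With four infinite chambers, the intersection graph of the $K_i$ is connected, so (a) applies unless this graph is a star. We prove nothing about a bubble at the vertex of $n+1$ totally geodesic sectors or about partitions with two or more finite chambers. In particular, the multi-bubble conjecture in $\Hy^n$ is not settled here.
\end{remark}

\subsection*{Outline of the proof of Theorem \ref{main}}

Let $\nu_{ij}$ be the hyperbolic unit normal on $\Sigma_{ij}$ that points from $\Omega_i$ to $\Omega_j$. Up to a set of zero area, $\partial^*\Omega_i$ is the disjoint union of the $\Sigma_{ij}$, $j\neq i$; see \cite[Ch.~29]{Ma}. Hence for smooth vector fields $Z_0,\ldots,Z_k$ and a perturbation $\Omega'$ in $U$ the Gauss--Green theorem gives
\begin{equation}\label{eq:gg}
\Phi(\Omega')-\Phi(\Omega)=\sum_i\int(\chi_{\Omega_i'}-\chi_{\Omega_i})\dv_{\Hy}Z_i\,dV,
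\end{equation}
where
$$
\Phi(\Omega):=\sum_{i<j}\int_{\Sigma_{ij}\cap U}\langle Z_i-Z_j,\nu_{ij}\rangle\,dA .
$$
The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\nabla_{\Hy}$ and $\dv_{\Hy}$ refer to the hyperbolic metric. All other products, norms and derivatives are Euclidean.

Identity \eqref{eq:gg} is the basis of the paired calibrations of Lawlor and Morgan \cite{LaMo} and Brakke \cite{Bra}. We need a version that allows for pressures and for jumps. Bounded Borel vector fields $Z_0,\ldots,Z_k$ are said to \emph{calibrate} $\Omega$ if the following holds.
\begin{itemize}
\item[(C1)] $\|Z_i-Z_j\|\leq1$ almost everywhere.
\item[(C2)] At $A$-almost every point of $\Sigma_{ij}$ the field $Z_i-Z_j$ is continuous (after a change on a null set) and equal to $\nu_{ij}$.
\item[(C3)] In the sense of distributions, $\dv_{\Hy}Z_i=p_iV+\mu+\mu_i$. Here $p_i\in\R$, $\mu$ is a signed Radon measure independent of $i$, and $\mu_i\geq0$ is a Radon measure with $\mu_i(\overline{\Omega_i})=0$.
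\end{itemize}
The main new ingredient is an explicit construction of such fields.

\begin{theorem}[Existence of calibrations]\label{cal}
In cases {\rm(a)} and {\rm(b)} there are vector fields that calibrate $\Omega$.
\end{theorem}

In case (c) we calibrate only the infinite chambers. What remains is an anisotropic perimeter of the bounded one, much as in Winterbottom's construction for a drop on a substrate \cite{Wi}. For a convex set $W$ with support function $h_W$ and a bounded set $E\subset\Hy^n$ of finite perimeter, with Euclidean outer unit normal $N$, let
$$
P_W(E):=\int_{\partial^*E}h_W(N)\,dA .
$$
The second ingredient is a hyperbolic form of Wulff's inequality.

\begin{theorem}[Wulff inequality]\label{wulff}
Let $W\neq\emptyset$ be open and convex in the Euclidean sense, with compact closure in $\Hy^n$. If $E\subset\Hy^n$ is a bounded set of finite perimeter with $V(E)=V(W)$, then $P_W(E)\geq P_W(W)$. Equality holds only if, up to a null set, $E=\sigma W+z$ with $\sigma>0$ and $z_n=0$.
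\end{theorem}

We prove this by Gromov's transport argument \cite{MiSc}, using the Brenier map as in \cite{FiMaPr}. For $n=2$ problems of this kind have been treated by optimal control \cite{My}. Assuming these two results, we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Consider first cases (a) and (b), and let $Z_i$ be the fields from Theorem \ref{cal}. We average their images under isometries with respect to a smooth approximate identity on the isometry group. This gives smooth fields $Z_i^\epsilon$ that satisfy (C1) and $\dv_{\Hy}Z_i^\epsilon=p_i+\mu^\epsilon+\mu_i^\epsilon$ with $\mu_i^\epsilon\geq0$. We insert them into \eqref{eq:gg}. By (C1), $\Phi(\Omega')\leq P(\Omega';U)$. By (C2) and dominated convergence, $\Phi(\Omega)\to P(\Omega;U)$ as $\epsilon\to0$. On the right side $\mu^\epsilon$ drops out, because $\sum_i\chi_{\Omega_i'}=\sum_i\chi_{\Omega_i}$. The term with $\mu_i^\epsilon$ is at least $-\int_{\Omega_i\cap U}\mu_i^\epsilon\,dV$, and
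$$
\limsup_{\epsilon\to0}\int_{\Omega_i\cap U}\mu_i^\epsilon\,dV\leq\mu_i(\overline{\Omega_i}\cap\overline U)=0 .
$$
This proves \eqref{eq:strong}, and with it \eqref{eq:min}.

Now consider case (c). After an isometry the common ideal point is $\infty$, so that $\alpha_1=\ldots=\alpha_k\leq\alpha_0$. The inequality is strict. Otherwise $\{f_0<f_j\text{ for all }j\geq1\}$ would be an open convex cone, and such a cone cannot meet $\Hy^n$ in a non-empty bounded set. Subtracting one polynomial from all $f_i$ and dilating, we may therefore assume by \eqref{eq:unit} that
$$
f_0=\tfrac12|x|^2,\qquad f_0-f_j=\tfrac12\big(|x-a_j|^2-1\big),\qquad|a_j-a_l|=1
$$
for distinct $j,l\geq1$. Let
$$
W:=\bigcap_{j\geq1}\{|x-a_j|<1\},\qquad
C_j:=\{|x-a_j|>|x-a_l|\ \text{for all}\ l\geq1,\ l\neq j\}.
$$
The set $W$ is convex and $\Omega_0=W\cap\Hy^n$ is bounded and non-empty. Hence $\overline W\subset\Hy^n$, $\Omega_0=W$ and $\Omega_j=(C_j\cap\Hy^n)\setminus\overline W$. We enlarge $U$ so that it contains $\overline W$, which does not affect \eqref{eq:min}.

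Take $Z_0=0$ and $Z_j=x_na_j$. These fields have constant hyperbolic divergence, so \eqref{eq:gg} gives $\Phi(\Omega')=\Phi(\Omega)$ if $\Omega'$ is volume preserving. In terms of the Euclidean unit normals $N$ of the interfaces $\Sigma_{ij}'$ of $\Omega'$,
\begin{equation}\label{eq:red}
\begin{split}
P(\Omega';U)-\Phi(\Omega')
&=\sum_{1\leq j<l}\int_{\Sigma_{jl}'\cap U}\big(1-(a_j-a_l)\cdot N\big)\,dA\\
&\quad+\sum_{j\geq1}\int_{\Sigma_{0j}'}(1+a_j\cdot N)\,dA\ \geq\ P_W(\Omega_0') .
\end{split}
\end{equation}
Here we used that $1+a_j\cdot N$ is the support function of a ball containing $W$. For $\Omega'=\Omega$ there is equality, since $N=a_j-a_l$ on $\Sigma_{jl}$, while on $\Sigma_{0j}$ we have $N=x-a_j$ and $1+a_j\cdot N=x\cdot N=h_W(N)$. Consequently
$$
P(\Omega';U)-P(\Omega;U)\geq P_W(\Omega_0')-P_W(W),
$$
which is non-negative by Theorem \ref{wulff}.

Suppose finally that equality holds. Then $\Omega_0'=g(W)$ for an isometry $g(x)=\sigma x+z$, and there is equality in \eqref{eq:red}. Thus $N=a_j-a_l$ almost everywhere on $\Sigma_{jl}'$, and $1+a_l\cdot N=h_W(N)$ almost everywhere on $\Sigma_{0l}'$. Almost every point of $\partial\Omega_0'$ is of the form $g(y)$ with $y\in C_j\cap\partial W$ for some $j$. At such a point $h_W(N)=y\cdot N<1+a_l\cdot N$ for $l\neq j$, so the adjacent chamber is $\Omega_j'$. It follows that the sets
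$$
C_j':=\Omega_j'\cup g(W\cap C_j),\qquad1\leq j\leq k,
$$
form a partition of $\Hy^n$ all of whose interfaces have the normals $a_j-a_l$.

The distributional derivative of $\sum_ja_j\chi_{C_j'}$ is therefore symmetric and negative semi-definite, so this field is the gradient of a concave function on the half-space. That function has only the slopes $a_j$, and hence equals $\min_j(a_j\cdot x+\beta_j')$ for some $\beta_j'$. Outside a large hyperbolic ball it has the same gradient as $\min_{j\geq1}f_j$. The complement of this ball is connected and meets every $C_j$, so $\beta_j'-\beta_j$ is independent of $j$ and $C_j'=C_j\cap\Hy^n$.

The centroid $\bar a$ of $a_1,\ldots,a_k$ lies in $W$ and in all $\overline{C_j}$. By what we have just shown, $g(\bar a)$ lies in all $\overline{C_j}$ as well. Each $C_j$ is a convex cone with respect to both points, so $g(C_j)=C_j$ and $\Omega'=g(\Omega)$.
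\end{proof}

\section{Calibrations}

In Subsection \ref{sec:mob} we recall how \eqref{eq:std} behaves under M\"obius transformations. In Subsection \ref{sec:two} we construct the fields for case (a), and in Subsection \ref{sec:horo} those for case (b). The proof of Theorem \ref{cal} is completed in Subsection \ref{sec:calproof}.

\subsection{M\"obius transformations}\label{sec:mob}

For $f(x)=\alpha|x|^2+a\cdot x+\beta$ let
\begin{equation}\label{eq:disc}
D(f):=|a|^2-4\alpha\beta=|\nabla f|^2-4\alpha f .
\end{equation}
A M\"obius transformation $g$ with conformal factor $|g'|$ acts on these polynomials by $f\mapsto|g'|^{-1}f\circ g$. This action preserves $D$, as one checks for Euclidean motions, for dilations and for the inversion in the unit sphere, which exchanges $\alpha$ and $\beta$. It also respects the notion of attachment.

Under stereographic projection a linear function $p\mapsto c\cdot p$ on $\Sph^n$, multiplied by $(1+|x|^2)/2$, becomes a polynomial $f$ with $D(f)=|c|^2$. The vertices of a regular simplex with unit edges thus give polynomials with $D(f_i-f_j)=1$, which is \eqref{eq:unit}. By \eqref{eq:disc}, $\nabla(f_i-f_j)$ is the Euclidean unit normal on $\Sigma_{ij}$ pointing from $\Omega_i$ to $\Omega_j$.

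If we transform the polynomial $x_n$ along with the $f_i$, we obtain a polynomial $\phi$, and $\Hy^n$ becomes the set $\{\phi>0\}$ with the metric $\phi^{-2}|dx|^2$. In this model a field $Z=\phi Y$ satisfies
\begin{equation}\label{eq:div}
\|Z\|=|Y|,\qquad\dv_{\Hy}Z=\phi\dv Y-(n-1)\,Y\cdot\nabla\phi .
\end{equation}

\subsection{Chambers attached to two points}\label{sec:two}

Assume (a). We may take the two points to be distinct, and we move them to $0$ and $\infty$. Since they do not belong to $\Hy^n$,
\begin{equation}\label{eq:phi}
\phi(x)=-s|x|^2+e\cdot x-t\qquad\text{with}\ s,t\geq0,\ e\in\R^n .
\end{equation}
Subtracting one polynomial from all $f_i$, we arrange that $\min_i\alpha_i=\min_i\beta_i=0$. Assumption (a) then says that $\alpha_i\beta_i=0$ for every $i$.

We write $x=r\omega$ with $|\omega|=1$ and put
$$
\gamma_i:=a_i\cdot\omega,\qquad F_i:=\frac{f_i}{r}=\alpha_ir+\gamma_i+\frac{\beta_i}{r},\qquad
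\epsilon_i:=\begin{cases}+1&\text{if}\ \alpha_i>0,\\-1&\text{if}\ \alpha_i=0.\end{cases}
$$
Along each ray, $F_i$ is increasing if $\epsilon_i=+1$ and non-increasing if $\epsilon_i=-1$. More precisely,
\begin{equation}\label{eq:mono}
F_i\geq\gamma_i,\qquad r\,\partial_rF_i=\epsilon_i(F_i-\gamma_i).
\end{equation}
The construction rests on the highest level that the lower envelope of the $F_i$ reaches on a ray,
$$
M(\omega):=\sup_{r>0}\ \min_iF_i(r\omega).
$$
For $\epsilon_i=+1$ and $\epsilon_j=-1$ we also set
$$
M_{ij}:=\tfrac12\Big(\gamma_i+\gamma_j+\sqrt{(\gamma_i-\gamma_j)^2+4\alpha_i\beta_j}\Big)\geq\max\{\gamma_i,\gamma_j\}.
$$

\begin{lemma}\label{level}
The function $M$ is Lipschitz continuous and $M\leq M_{ij}$. If $F_i=\min_jF_j$ at a point $r\omega$, then at this point $\gamma_i\leq F_i\leq M$, and $F_l\geq M$ for all $l$ with $\epsilon_l\neq\epsilon_i$.
\end{lemma}

\begin{proof}
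If $\alpha_i>0$ and $\beta_j>0$, the graphs of $F_i$ and $F_j$ cross exactly once, at the height $M_{ij}$. For a given level $m$, the set $\{r:F_i>m\}$ is an interval of the form $(r_i,\infty)$ if $\alpha_i>0$, and of the form $(0,r_i)$ if $\beta_i>0$. Such intervals have a common point as soon as any two of them do. Therefore $M$ is the smallest among the numbers $M_{ij}$ with $\alpha_i>0$, $\beta_j>0$ and the numbers $\gamma_j$ with $\alpha_j=\beta_j=0$. This list is not empty, because $\min_i\alpha_i=\min_i\beta_i=0$. So $M$ is Lipschitz continuous, and $M\leq M_{ij}$ if $\beta_j>0$. If $\beta_j=0$, then $M\leq\gamma_j\leq M_{ij}$.

The inequalities $\gamma_i\leq F_i\leq M$ follow from \eqref{eq:mono} and the definition of $M$. If $\epsilon_l\neq\epsilon_i$, then one of the functions $F_i$ and $F_l$ is non-decreasing on the ray and the other one is non-increasing. At $r\omega$ both are at most $F_l(r\omega)$. Hence $\min\{F_i,F_l\}\leq F_l(r\omega)$ on the whole ray, and $M\leq F_l(r\omega)$.
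\end{proof}

We now define
\begin{equation}\label{eq:Y}
Y_i:=a_i-\gamma_i\,\omega+g_i\,\omega,\qquad g_i:=\epsilon_i\,(M-\gamma_i)_+ .
\end{equation}
These fields are constant along rays and locally Lipschitz continuous in $\R^n\setminus\{0\}$.

\begin{lemma}\label{short}
One has $|Y_i-Y_j|\leq1$ everywhere, and $Y_i-Y_j=\nabla(f_i-f_j)$ on $\Sigma_{ij}$.
\end{lemma}

\begin{proof}
By \eqref{eq:unit},
$$
|Y_i-Y_j|^2=1+4(\alpha_i-\alpha_j)(\beta_i-\beta_j)-(\gamma_i-\gamma_j)^2+(g_i-g_j)^2 .
$$
If $\epsilon_i=\epsilon_j$, the second term vanishes and $|g_i-g_j|\leq|\gamma_i-\gamma_j|$. If $\epsilon_i=+1$ and $\epsilon_j=-1$, the second term equals $-4\alpha_i\beta_j$, and Lemma \ref{level} gives
$$
0\leq g_i-g_j\leq(M_{ij}-\gamma_i)+(M_{ij}-\gamma_j)=\sqrt{(\gamma_i-\gamma_j)^2+4\alpha_i\beta_j}\,.
$$
This proves the first assertion.

On $\Sigma_{ij}$ we have $F_i=F_j=\min_lF_l=:F$. Thus $\nabla(f_i-f_j)=r\nabla(F_i-F_j)$ there, and the component of this vector orthogonal to $\omega$ agrees with that of $Y_i-Y_j$. By \eqref{eq:mono} its radial component is $\epsilon_i(F-\gamma_i)-\epsilon_j(F-\gamma_j)$. Since $\gamma_i,\gamma_j\leq M$, that of $Y_i-Y_j$ is $\epsilon_i(M-\gamma_i)-\epsilon_j(M-\gamma_j)$. These agree if $\epsilon_i=\epsilon_j$. They also agree if $\epsilon_i\neq\epsilon_j$, because then $F=M$ by Lemma \ref{level}.
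\end{proof}

\begin{lemma}\label{press}
Let $p_i:=-(n-1)(e\cdot a_i+2s\beta_i+2t\alpha_i)$ and $d_i:=\dv_{\Hy}(\phi Y_i)-p_i$. Then $d_i=\min_ld_l$ almost everywhere in $\Omega_i$.
\end{lemma}

\begin{proof}
Since $g_i-\gamma_i$ does not depend on $r$, we have $\dv Y_i=(n-1)(g_i-\gamma_i)/r$. By \eqref{eq:phi}, $\phi/r-\partial_r\phi=sr-t/r$ and $a_i\cdot\nabla\phi=e\cdot a_i-2sr\gamma_i$. Inserting this into \eqref{eq:div} we find
$$
d_i=(n-1)\Big(sr\,c_i^++\frac tr\,c_i^-\Big),
$$
where
$$
c_i^+:=\gamma_i+g_i+\frac{2\beta_i}r,\qquad c_i^-:=\gamma_i-g_i+2\alpha_ir .
$$
As $s,t\geq0$, it is enough to show that $c_i^\tau\leq c_l^\tau$ in $\Omega_i$ for all $l$ and both signs $\tau$. From the definitions,
$$
c_l^\tau=\begin{cases}\max\{M,\gamma_l\}&\text{if}\ \epsilon_l=\tau,\\
2F_l-\max\{M,\gamma_l\}&\text{if}\ \epsilon_l\neq\tau.\end{cases}
$$
In the first case $c_l^\tau\geq M$. In the second case $c_l^\tau\geq\min\{M,2F_l-M\}$, because $F_l\geq\gamma_l$.

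We now apply Lemma \ref{level} at a point of $\Omega_i$. If $\epsilon_i=\tau$, then $c_i^\tau=M$, and $F_l\geq M$ whenever $\epsilon_l\neq\tau$. So all $c_l^\tau$ are at least $M$. If $\epsilon_i\neq\tau$, then $c_i^\tau=2F_i-M$, and this is at most $\min\{M,2F_l-M\}$ for every $l$.
\end{proof}

\subsection{Horoballs}\label{sec:horo}

Assume (b). We work in the half-space model and normalize $f_0=0$. An example with $k=n+1$ is given by the half-space $\{x_n>1/2\}$ and the $n$ Euclidean unit balls that touch $\{x_n=0\}$ from above at the vertices of a regular simplex with unit edges.

Let $f=\alpha|x|^2+a\cdot x+\beta$, let $\kappa$ be the last component of $a$, and put $w:=f/x_n-\kappa$. It follows from \eqref{eq:disc} that
\begin{equation}\label{eq:grad}
\|\nabla_{\Hy}w\|^2=w^2+D(f)-\kappa^2 .
\end{equation}
Since $\{f_j<0\}$ is a horoball and $D(f_j)=1$, the last component of $a_j$ is $-1$. The function $u_j:=f_j/x_n+1$ is positive and $\log u_j$ is a Busemann function. In terms of these functions,
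$$
\Omega_0=\{u_j>1\ \text{for all}\ j\},\qquad\Omega_i=\{u_i<1\ \text{and}\ u_i<u_j\ \text{for all}\ j\neq i\},
$$
where from now on the indices $i,j,l$ run from $1$ to $k$. Let $E_j:=\nabla_{\Hy}\log u_j$. We apply \eqref{eq:grad} to $f_j$ and to $f_j-f_l$ and obtain, for $j\neq l$,
\begin{equation}\label{eq:E}
\|E_j\|=1,\qquad\langle E_j,E_l\rangle=1-\frac1{2u_ju_l},\qquad\|E_j-E_l\|^2=\frac1{u_ju_l}.
\end{equation}
Moreover, $\dv_{\Hy}E_j=n-1$.

The fields $E_j$ violate (C1) where $u_ju_l<1$. We correct this in each chamber separately, by pulling all of them towards the field of that chamber. With $\theta_{ij}:=\min\{1,\sqrt{u_iu_j}\}$ we set
\begin{equation}\label{eq:Z}
Z_0:=0,\qquad Z_j:=\begin{cases}E_j&\text{in}\ \Omega_0,\\E_i+\theta_{ij}(E_j-E_i)&\text{in}\ \Omega_i.\end{cases}
\end{equation}

\begin{lemma}\label{horoshort}
The fields \eqref{eq:Z} satisfy {\rm(C1)} and {\rm(C2)}.
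\end{lemma}

\begin{proof}
In $\Omega_0$ condition (C1) follows from \eqref{eq:E}. In $\Omega_i$ the vector $Z_j$ is a convex combination of two unit vectors, so $\|Z_j-Z_0\|\leq1$. Also $\|Z_j-Z_i\|\leq1$ by the choice of $\theta_{ij}$. For distinct $i,j,l$, \eqref{eq:E} shows that the angle between $E_j-E_i$ and $E_l-E_i$ has cosine
$$
\frac{u_j+u_l-u_i}{2\sqrt{u_ju_l}}\geq\frac{\max\{u_j,u_l\}}{2\sqrt{u_ju_l}}\geq\frac12\qquad\text{in}\ \Omega_i .
$$
Thus $Z_j-Z_i$ and $Z_l-Z_i$ have length at most one and enclose an angle of at most $\pi/3$. Hence $\|Z_j-Z_l\|\leq1$.

On both sides of $\Sigma_{i0}$ we have $Z_i-Z_0=E_i$, which is the unit normal there. On both sides of $\Sigma_{ij}$ we have $Z_i-Z_j=\theta_{ij}(E_i-E_j)$. On $\Sigma_{ij}$ itself $\theta_{ij}=u_i=u_j$, so this field equals $\nabla_{\Hy}(u_i-u_j)$, which is $\nu_{ij}$ by \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem \ref{cal}}\label{sec:calproof}

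In case (a) we take $Z_i:=\phi Y_i$ with $Y_i$ from \eqref{eq:Y}. Lemma \ref{short} gives (C1) and (C2). Lemma \ref{press} gives (C3) with $\mu=(\min_ld_l)V$ and $\mu_i=(d_i-\min_ld_l)V$, since $\partial\Omega_i$ has zero volume.

In case (b) we take the fields \eqref{eq:Z}, and by Lemma \ref{horoshort} only (C3) remains to be checked. On each chamber they are restrictions of locally Lipschitz fields on $\Hy^n$. Their distributional divergence therefore consists of the pointwise divergence and of the jumps of the normal components across the interfaces.

The function $\theta_{ij}$ depends only on $u_iu_j$, whose gradient is parallel to $E_i+E_j$ and hence orthogonal to $E_j-E_i$. So $\dv_{\Hy}Z_j=n-1$ almost everywhere in each chamber. On $\Sigma_{i0}$ one has $\theta_{ij}=1$ for all $j$, and there are no jumps.

On $\Sigma_{ij}$ we write $u:=u_i=u_j\leq1$, so that $\nu_{ij}=u(E_i-E_j)$. By \eqref{eq:E},
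$$
\langle E_i,\nu_{ij}\rangle=-\langle E_j,\nu_{ij}\rangle=\frac1{2u},\qquad\langle E_l,\nu_{ij}\rangle=0\quad\text{for}\ l\neq i,j .
$$
In passing from $\Omega_i$ to $\Omega_j$, the normal components therefore jump by
$$
-\frac{1-u}u\quad\text{for}\ Z_i\ \text{and}\ Z_j,\qquad0\quad\text{for}\ Z_0,\qquad-\frac{1-\theta_{il}}u\quad\text{for}\ Z_l,\ l\neq i,j .
$$
Since $u_l\geq u$ on $\Sigma_{ij}$, we have $\theta_{il}\geq u$, and the first of these three numbers is the smallest.

Let $\mu$ be the measure $(1-1/u)\,A$ on the union of the $\Sigma_{ij}$, $1\leq i<j$, and let $p_0=0$ and $p_j=n-1$. For $0\leq m\leq k$ the remainder $\mu_m:=\dv_{\Hy}Z_m-p_mV-\mu$ is non-negative. It is absolutely continuous with respect to area on those interfaces $\Sigma_{ij}$ for which $m\notin\{i,j\}$. These meet $\overline{\Omega_m}$ in sets of zero area, so $\mu_m(\overline{\Omega_m})=0$. This is (C3). \qed

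\section{The Wulff inequality}

\subsection{Preliminary remarks}

In this section $W$ and $E$ are as in Theorem \ref{wulff}. Recall that $dV=x_n^{-n}dx$ and $dA=x_n^{1-n}d\mathcal H^{n-1}$. On $\partial W$ one has $h_W(N)=x\cdot N$, so
\begin{equation}\label{eq:PW}
P_W(W)=\int_W\dv(x_n^{1-n}x)\,dx=\int_Wx_n\,dV .
\end{equation}

We use the theorems of Brenier \cite{Bre} and McCann \cite{Mc} in the following form; see \cite[Thm.~2.12 and 4.8]{Vi}. Since $V(E)=V(W)$, there is a convex function on $\R^n$ whose gradient $T$ takes values in $\overline W$ and pushes $V|_E$ forward to $V|_W$. The map $T$ has an almost everywhere inverse $S:W\to E$. Its distributional derivative is $DT=Q\,dx+\Lambda$, where $Q$ is locally integrable, $\Lambda$ is singular, and both are symmetric and positive semi-definite. Finally, the Jacobian equation holds almost everywhere in $E$, and for our densities it reads
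\begin{equation}\label{eq:MA}
\det Q=(T_n/x_n)^n .
\end{equation}

A subscript $\epsilon$ will denote Euclidean convolution with a standard mollifier. The smooth maps $T_\epsilon$ again take values in $\overline W$, and $T_\epsilon\to T$ and $Q_\epsilon\to Q$ in $L^1(E)$.

\subsection{Proof of Theorem \ref{wulff}}

\emph{Step 1.} We prove the inequality.

The Gauss--Green theorem for the field $x_n^{1-n}T_\epsilon$ gives
$$
P_W(E)=R_\epsilon+R_\epsilon'+\int_E\big(x_n\tr Q_\epsilon-(n-1)(T_\epsilon)_n\big)\,dV
$$
with the non-negative terms
$$
R_\epsilon:=\int_{\partial^*E}\big(h_W(N)-T_\epsilon\cdot N\big)\,dA,\qquad
R_\epsilon':=\int_Ex_n\tr\Lambda_\epsilon\,dV .
$$
By \eqref{eq:PW}, $\int_ET_n\,dV=P_W(W)$. Letting $\epsilon\to0$ we obtain
\begin{equation}\label{eq:deficit}
P_W(E)-P_W(W)=\lim_{\epsilon\to0}(R_\epsilon+R_\epsilon')+\int_E(x_n\tr Q-nT_n)\,dV .
\end{equation}
The last integrand is non-negative by \eqref{eq:MA} and the inequality between the arithmetic and geometric means.

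\emph{Step 2.} From now on we assume that $P_W(E)=P_W(W)$. We claim that
\begin{equation}\label{eq:inv}
\int_E\Big(\partial_{x_b}\Psi+\frac{y_n}{x_n}\,\partial_{y_b}\Psi\Big)(x,T(x))\,dx=0,\qquad b=1,\ldots,n,
\end{equation}
for every smooth function $\Psi(x,y)$ on $\Hy^n\times\Hy^n$ that vanishes for $y$ outside a compact subset of $W$.

All terms on the right side of \eqref{eq:deficit} vanish. Thus $Q=(T_n/x_n)\,\mathrm{Id}$ almost everywhere in $E$, and $\Lambda_\epsilon\to0$ in $L^1(E)$. Hence $DT_\epsilon\to(T_n/x_n)\,\mathrm{Id}$ in $L^1(E)$, and the integral in \eqref{eq:inv} is the limit of
$$
\int_E\partial_b\big[\Psi(x,T_\epsilon(x))\big]\,dx=\int_{\partial^*E}\Psi(x,T_\epsilon(x))\,N_b\,d\mathcal H^{n-1}.
$$
For $x\in\overline E$, $y\in\overline W$ and any unit vector $N$ we have
$$
|\Psi(x,y)|\leq C\operatorname{dist}(y,\partial W)\leq C\big(h_W(N)-y\cdot N\big).
$$
The boundary integral is therefore bounded by a multiple of $R_\epsilon$, which tends to zero.

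\emph{Step 3.} We show that $S$ is a homothety.

Consider the functions $\sigma(x,y):=x_n/y_n$ and $z(x,y):=x-\sigma(x,y)\,y$. Both are annihilated by the operators $\partial_{x_b}+\sigma^{-1}\partial_{y_b}$ in \eqref{eq:inv}. Let $\vartheta$ be either $\sigma$ or a component of $z$, let $\zeta\in C_c^\infty(W)$, and take $\Psi=\zeta(y)\,\sigma^{1-n}\vartheta$. Since $T$ carries $x_n^{-n}dx$ to $y_n^{-n}dy$, identity \eqref{eq:inv} becomes
$$
\int_W\partial_b\zeta(y)\ \vartheta(S(y),y)\,dy=0 .
$$
The set $W$ is connected, so $\sigma(S(y),y)$ and $z(S(y),y)$ are almost everywhere equal to constants $\sigma>0$ and $z$. By construction $z_n=0$. Thus $S(y)=\sigma y+z$ for almost every $y\in W$, and $E=\sigma W+z$ up to a null set. \qed

\end{document}
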